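# A short proof of the Debruyne–Tenenbaum theorem on general partition functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debruyne and Tenenbaum obtained an asymptotic formula, and a complete asymptotic expansion, for the number of partitions of $n$ into parts from a set whose Dirichlet series continues suitably. We give a short proof of both statements under the original hypotheses. The main point is that, for a partition generating function $G$, the ratio $|G(\sigma+it)|/G(\sigma)$ is nondecreasing in $\sigma$. The estimate near $s=0$ that produces the main term therefore also controls the rest of the circle. No Tauberian theorem or Diophantine approximation is needed, and the exact saddle point is never computed.

## 1. Introduction

### The theorem

Let $\Lambda$ be a set of positive integers, and let $p(n)$ count the partitions of $n$ into parts from $\Lambda$. Suppose that $L(z)=\sum_{m\in\Lambda}m^{-z}$ has abscissa of convergence $\alpha>0$. We write $y=\operatorname{Im}z$. Following [DT], we say that $\Lambda\in\mathcal C(A)$ if:

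- **(a)** $\gcd\Lambda=1$.
- **(b, c)** For some $\varepsilon>0$, $L$ continues meromorphically to $\operatorname{Re}z\ge-\varepsilon$. Its only pole is a simple pole at $\alpha$, with residue $A$.
- **(d)** $L(-\varepsilon+iy)\ll e^{a|y|}$ for some $a<\pi/2$. For every $\delta>0$, $L(z)\ll_\delta\exp(e^{\delta|y|})$ when $-\varepsilon\le\operatorname{Re}z\le2$ and $|y|\ge1$.

We say that $\Lambda\in\mathcal D(A)$ if, in addition:

- **(e)** The continuation extends to $\mathbb C$, with $\alpha$ still its only pole (see Remark 2).
- **(f)** For some $a<\pi/2$, the bounds in (d) hold with $\varepsilon$ replaced by each term of a sequence $R_N\to\infty$.
- **(g)** $\Lambda\setminus q\mathbb N$ is infinite for every $q\ge2$.

**Theorem** ([DT, Theorem 1.1]). *Put*
$$
\mathfrak a=\{A\Gamma(1+\alpha)\zeta(1+\alpha)\}^{1/(1+\alpha)},\qquad
\mathfrak b=\frac{e^{L'(0)}\mathfrak a^{1/2-L(0)}}{\sqrt{2\pi(1+\alpha)}},
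$$
$$
\mathfrak c=\mathfrak a\Big(1+\frac1\alpha\Big),\qquad
\mathfrak h=\frac{1-L(0)+\alpha/2}{1+\alpha},\qquad
M(n)=\frac{\mathfrak b\,e^{\mathfrak c n^{\alpha/(1+\alpha)}}}{n^{\mathfrak h}}.
$$
*If $\Lambda\in\mathcal C(A)$, then $p(n)\sim M(n)$. If $\Lambda\in\mathcal D(A)$, there are constants $\gamma_{j,h}$ ($j,h\ge0$) such that, for every $N\ge1$,*
$$
p(n)=M(n)\Bigg\{1+\sum_{\substack{j+h\ge1\\ j\alpha+h\le N(1+\alpha)}}\frac{\gamma_{j,h}}{n^{(j\alpha+h)/(1+\alpha)}}+O(n^{-N})\Bigg\}.\tag{1}
$$

### Earlier work

The theorem contains the Hardy–Ramanujan asymptotic formula [HR] and an expansion for partitions into powers that goes back to Wright [W1]. Other general results are due to Roth and Szekeres [RS] and Richmond [R].

Meinardus [M] obtained the leading term under a separate hypothesis on the generating function away from its main singularity; see also [GSE]. Ingham's Tauberian theorem [I] gives leading terms when $p(n)$ is monotone. Neither assumption holds throughout $\mathcal C(A)$: both fail for $\Lambda=\{3\}\cup\{2,4,6,\dots\}$.

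The proof in [DT] develops the method of [TWL]. With $F$ denoting the generating function, it has four parts.

1. A Mellin transform gives expansions of $\log F$ and of all its derivatives.
2. The saddle-point equation $-F'(\rho)/F(\rho)=n$ is solved asymptotically, to all orders.
3. Cauchy's integral is bounded away from the saddle point. This uses the Wiener–Ikehara theorem to count the elements of $\Lambda$, Dirichlet's approximation theorem to dissect the circle, and separate estimates in four ranges.
4. The central integral is expanded in terms of the derivatives of $\log F$, and the result is re-expanded in terms of $n$.

This is the simplest earlier proof of the full theorem that I know, and later generalisations retain it. Bridges, Brindle, Bringmann and Franke [BBBF] allow multisets and several poles, and adapt part 3 directly. Onggarbay and Yeliussizov [OY] allow real weights and multiple and complex poles, and use Delange's Tauberian theorem in part 3. The probabilistic treatment of partitions into powers by Fernández and Maciá [FM] gives the leading term and relies on a Diophantine estimate from [TWL].

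### What is new

The new ingredient is the proof of Lemma 2, which replaces part 3. A point $\rho+it$ outside a narrow sector about the positive axis is moved horizontally to the edge of that sector. By monotonicity, this can only increase the ratio to be bounded, and on the edge the ratio is already known. Apart from this, we only count the poles of a finite product. One argument covers every $t$ outside the sector and both classes of sets, and it needs no estimate for $|\Lambda\cap[1,x]|$. To my knowledge this argument has not appeared before.

We combine it with classical devices, all proved below. The Mellin estimate in a sector and the use of an explicit approximate saddle point follow Meinardus [M] and Wright [W1, W2]. They remove the derivatives from part 1 and all of part 2, and they reduce part 4 to a Laplace integral with a fixed phase. Splitting off finitely many parts and comparing orders of poles is an idea of Bateman and Erdős [BE].

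We use only basic complex analysis and standard properties of $\Gamma$ and $\zeta$. The proof also gives a closed formula for every $\gamma_{j,h}$.

## 2. The proof

Let $\Lambda\in\mathcal C(A)$. Then $\Lambda$ is infinite, $0<\alpha\le1$, $A>0$, and $L(\bar z)=\overline{L(z)}$. Put
$$
K=A\Gamma(\alpha)\zeta(1+\alpha)=\mathfrak a^{1+\alpha}/\alpha,\qquad \beta=-L(0),\qquad B=e^{L'(0)},
$$
$$
F(s)=\sum_{n\ge0}p(n)e^{-ns}=\prod_{m\in\Lambda}(1-e^{-ms})^{-1}\qquad(\operatorname{Re}s>0).
$$
Define a function $g$, holomorphic for $|u|<1$, by
$$
(1+iu)+\frac{(1+iu)^{-\alpha}}{\alpha}=1+\frac1\alpha-u^2g(u).\tag{2}
$$
Then $g(0)=(1+\alpha)/2>1/2$. We may take the same $a\ge0$ in (d) and (f). Fix $\eta$ with $0<\eta<\min(1,\pi/2-a)$, so small that $\operatorname{Re}g\ge1/2$ on $[-\eta,\eta]$. Our sector is
$$
\Sigma=\{\sigma+it:\ 0<\sigma\le\pi/\eta,\ \ |t|\le\eta\sigma\}.
$$
Implied constants may depend on $\Lambda$, $\eta$ and the fixed parameters $R,r,J,\mu$ below.

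### Inside the sector

**Lemma 1.** *Let $R>0$ be a non-integer, and suppose that $R<\varepsilon$ or $\Lambda\in\mathcal D(A)$. There are constants $d_h$, independent of $R$ and with $d_0=1$, such that for $s\in\Sigma$*
$$
F(s)=Bs^\beta e^{Ks^{-\alpha}}\Big\{\sum_{0\le h<R}d_hs^h+O(|s|^R)\Big\}
\quad\text{and}\quad
|F(s)|\asymp|s|^\beta e^{K\operatorname{Re}(s^{-\alpha})}.
$$

*Proof.* Insert $e^{-s}=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(z)s^{-z}dz$ in the series for $\log F$. By absolute convergence,
$$
\log F(s)=\sum_{m\in\Lambda}\sum_{\ell\ge1}\frac{e^{-\ell ms}}{\ell}
=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(z)\zeta(1+z)L(z)s^{-z}\,dz .
$$

The Phragmén–Lindelöf principle states that a function holomorphic on a closed vertical half-strip is bounded if it is bounded on the boundary and is $O_\delta(\exp(e^{\delta|y|}))$ for every $\delta>0$. Apply it to $L(z)e^{iaz}$ on the part $y\ge1$ of a strip from (d) or (f), and use conjugation for $y\le-1$. This gives $L(z)\ll e^{a|y|}$ for $-R\le\operatorname{Re}z\le2$, $|y|\ge1$.

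In that region $\Gamma(z)\zeta(1+z)\ll|y|^{O(1)}e^{-\pi|y|/2}$ and $|s^{-z}|\le|s|^{-\operatorname{Re}z}e^{\eta|y|}$. Since $a+\eta<\pi/2$, we may move the line of integration to $\operatorname{Re}z=-R$, where the integral is $O(|s|^R)$. Near $0$ we have $\Gamma(z)\zeta(1+z)=z^{-2}+O(1)$. The residues at $\alpha,0,-1,-2,\dots$ therefore give
$$
\log F(s)=Ks^{-\alpha}+\beta\log s+L'(0)+\sum_{1\le h<R}\frac{\zeta(1-h)L(-h)}{h!}(-s)^h+O(|s|^R).
$$
Since $\Sigma$ is bounded, both claims follow on exponentiating. ∎

### Outside the sector

**Lemma 2.** *Let $r\ge1$ be an integer such that $|\Lambda\setminus q\mathbb N|\ge r$ for every $q\ge2$. Then*
$$
\int_{\eta\rho\le|t|\le\pi}|F(\rho+it)|\,dt\ll\rho^{r+1}F(\rho)\qquad(0<\rho\le1).
$$

*Proof.* Take any $r+2$ elements of $\Lambda$. For each of the finitely many primes dividing one of them, include also $r$ elements of $\Lambda$ not divisible by that prime. We obtain a finite set $S\subset\Lambda$, of size $k\ge r+2$, such that no $q\ge2$ divides more than $k-r$ of its elements. Write
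$$
F=PG,\qquad P(s)=\prod_{m\in S}(1-e^{-ms})^{-1}.
$$
The function $s^kP(s)$ extends continuously and without zeros to the compact closure of $\Sigma$. Hence $|P(s)|\asymp|s|^{-k}$ on $\Sigma$.

The key observation is that, for fixed $t$,
$$
\log\frac{G(\sigma)}{|G(\sigma+it)|}=\sum_{m\in\Lambda\setminus S}\ \sum_{\ell\ge1}\frac{1-\cos(\ell mt)}{\ell}\,e^{-\ell m\sigma}
$$
is a nonincreasing function of $\sigma>0$, because every term is.

Given $\eta\rho\le|t|\le\pi$, choose $\sigma=|t|/\eta\ge\rho$. Both $\sigma$ and $\sigma+it=\sigma(1\pm i\eta)$ lie in $\Sigma$. By monotonicity and Lemma 1,
$$
\frac{|G(\rho+it)|}{G(\rho)}\le\frac{|G(\sigma+it)|}{G(\sigma)}\asymp\frac{|F(\sigma+it)|}{F(\sigma)}\asymp e^{-\kappa\sigma^{-\alpha}}\ll\sigma^k\ll|t|^k .
$$
Here $\kappa=K\{1-\operatorname{Re}((1+i\eta)^{-\alpha})\}$, which is positive because $|1+i\eta|>1$. Since $P(\rho)\asymp\rho^{-k}$, it follows that
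$$
\frac{|F(s)|}{F(\rho)}\ll\rho^k\,|s^kP(s)|\qquad(s=\rho+it,\ \ \eta\rho\le|t|\le\pi).\tag{3}
$$

The meromorphic function $s^kP(s)$ is regular at $0$. Its poles in the rectangle $0\le\operatorname{Re}s\le1$, $|\operatorname{Im}s|\le\pi$ are therefore finitely many points $\omega=2\pi ib/q$, with $b/q$ in lowest terms and $q\ge2$. The order of such a pole is the number of elements of $S$ divisible by $q$, so it is at most $k-r$. Thus, in the rectangle,
$$
s^kP(s)\ll1+\sum_\omega|s-\omega|^{r-k}.
$$
Since $k-r\ge2$, the integral of the right side along $s=\rho+it$, $|t|\le\pi$, is
$$
\ll 1+\int_{\mathbb R}|\rho+it|^{r-k}\,dt\ll\rho^{r-k+1}.
$$
Together with (3), this proves the lemma. ∎

### A Laplace integral

The next lemma is a standard instance of Laplace's method [O, Chapter 4]. We include the proof. The symbol $[u^\ell]$ denotes the Taylor coefficient of $u^\ell$ at $0$.

**Lemma 3.** *For real $\mu$, an integer $J\ge1$, and $x\to\infty$,*
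$$
\int_{-\eta}^{\eta}(1+iu)^\mu e^{-xu^2g(u)}du=\sqrt{\frac{2\pi}{(1+\alpha)x}}\ \Big\{\sum_{0\le j<J}\frac{c_j(\mu)}{x^j}+O(x^{-J})\Big\},
$$
*where*
$$
c_j(\mu)=\sqrt{\frac{1+\alpha}{2\pi}}\ \Gamma(j+\tfrac12)\,[u^{2j}]\frac{(1+iu)^\mu}{g(u)^{j+1/2}}.
$$
*In particular, $c_0(\mu)=1$.*

*Proof.* Put $H(u,v)=(1+iu)^\mu e^{-v^2g(u)}$. The integral equals
$$
x^{-1/2}\int_{|v|\le\eta\sqrt x}H(v/\sqrt x,v)\,dv.
$$
For $-\eta\le u\le\eta$ we have $\partial_u^\ell H(u,v)\ll_\ell(1+v^2)^\ell e^{-v^2/2}$. Taylor's formula in the first variable gives
$$
H(v/\sqrt x,v)=\sum_{0\le\ell<2J}x^{-\ell/2}v^\ell\,[u^\ell]H(u,v)+O\big(x^{-J}(1+v^2)^{3J}e^{-v^2/2}\big).
$$
The remainder integrates to $O(x^{-J})$. The terms with $\ell$ odd are odd in $v$ and integrate to zero. In the terms with $\ell=2j$, we extend the integral to $\mathbb R$ with an exponentially small error. The derivative bound allows us to take $[u^{2j}]$ outside the integral, and
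$$
\int_{\mathbb R}v^{2j}H(u,v)\,dv=\Gamma(j+\tfrac12)(1+iu)^\mu g(u)^{-j-1/2}.
$$
This gives the stated expansion. ∎

### Proof of the theorem

Let $R,r,J$ be as in the three lemmas. For large $n$, put
$$
\rho=\mathfrak a\,n^{-1/(1+\alpha)},\qquad x=n\rho=\alpha K\rho^{-\alpha}=\mathfrak a\,n^{\alpha/(1+\alpha)}.
$$
In this notation,
$$
M(n)=\frac{B\rho^{1+\beta}e^{(1+1/\alpha)x}}{\sqrt{2\pi(1+\alpha)x}}.
$$
We split Cauchy's formula
$$
p(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{n(\rho+it)}F(\rho+it)\,dt
$$
at $|t|=\eta\rho$. By Lemmas 2 and 1, the range $|t|\ge\eta\rho$ contributes
$$
\ll e^{n\rho}\rho^{r+1}F(\rho)\asymp\rho^{r+1+\beta}e^{(1+1/\alpha)x}\asymp M(n)\,\rho^{r-\alpha/2}.
$$

For $|t|\le\eta\rho$, write $s=\rho+it=\rho(1+iu)$. By (2),
$$
ns+Ks^{-\alpha}=(1+1/\alpha)x-xu^2g(u).
$$
So, by Lemma 1, this range contributes
$$
\frac{B\rho^{1+\beta}e^{(1+1/\alpha)x}}{2\pi}\int_{-\eta}^{\eta}\Big\{\sum_{0\le h<R}d_h\rho^h(1+iu)^{\beta+h}+O(\rho^R)\Big\}e^{-xu^2g(u)}\,du .
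$$
The $O$-term integrates to $O(\rho^Rx^{-1/2})$, because $\operatorname{Re}g\ge1/2$. Applying Lemma 3 to the other terms, we obtain
$$
\frac{p(n)}{M(n)}=\sum_{0\le j<J}\ \sum_{0\le h<R}d_h\,c_j(\beta+h)\,\frac{\rho^h}{x^{j}}+O\big(x^{-J}+\rho^R+\rho^{r-\alpha/2}\big).\tag{4}
$$

If $\Lambda\in\mathcal C(A)$, condition (a) allows $r=1$. Take $J=1$ and $0<R<\min(\varepsilon,1)$. Since $\alpha\le1$, formula (4) gives $p(n)\sim M(n)$.

If $\Lambda\in\mathcal D(A)$, then $R$ and $J$ may be arbitrarily large, and by (g) so may $r$. Choose them so that $J\alpha$, $R$ and $r-\alpha/2$ all exceed $N(1+\alpha)$. The error in (4) is then $O(n^{-N})$, as is each term with $j\alpha+h>N(1+\alpha)$. This proves (1), with
$$
\gamma_{j,h}=\mathfrak a^{\,h-j}\,d_h\,c_j(\beta+h).\tag{5}
$$
∎

## 3. Remarks

These remarks are not needed for the proof.

**1. The coefficients.** The $d_h$ in (5) are given by the formal identity
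$$
\sum_{h\ge0}d_hs^h=\exp\sum_{h\ge1}\frac{\zeta(1-h)L(-h)}{h!}(-s)^h.
$$
In particular $d_1=L(-1)/2$. Also
$$
\frac{g(u)}{g(0)}=1-\frac{\alpha+2}{3}\,iu-\frac{(\alpha+2)(\alpha+3)}{12}\,u^2+\cdots.
$$
Formula (5) therefore gives
$$
\gamma_{0,1}=\tfrac12\mathfrak aL(-1),\qquad
\gamma_{1,0}=-\frac{\beta(\beta+\alpha+1)+\frac1{12}(\alpha+2)(2\alpha+1)}{2(1+\alpha)\mathfrak a},
$$
in agreement with [DT, (1.4)].

**2. Condition (e) and further poles.** In [DT], condition (e) does not repeat that $\alpha$ is the only pole. That is nevertheless its meaning there, as formula (2.9) and §5.4 of that paper show.

Our proof also allows further simple poles at negative non-integers $-\nu$. Take $-R$ different from these poles. Each pole crossed adds a multiple of $s^\nu$ to $\log F$. Lemma 1 and (4) then hold with $h$ ranging over the non-negative integer combinations of $1$ and the numbers $\nu$, since no later step uses that $h$ is an integer. This covers the polynomial sets of [DT, §5.4], where every $\nu$ is a multiple of $\alpha$.

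Some restriction on the poles is necessary for (1). Start from the even positive integers and replace each $2m^2$ by $2m^2+1$. The resulting set satisfies (a) and (g), has $\alpha=1$, and has
$$
L(z)=2^{-z}\zeta(z)+\sum_{\ell\ge1}\binom{-z}{\ell}2^{-z-\ell}\zeta(2z+2\ell).
$$
The growth conditions hold with $a=1$, because $\sum_\ell\big|\binom{-z}{\ell}\big|2^{-\ell}\le2^{|z|}$. The simple pole at $-1/2$ contributes a non-zero multiple of $n^{-1/4}$ to (4), and (1) has no such term.

## References

[BE] P. T. Bateman and P. Erdős, *Monotonicity of partition functions*, Mathematika 3 (1956), 1–14.

[BBBF] W. Bridges, B. Brindle, K. Bringmann and J. Franke, *Asymptotic expansions for partitions generated by infinite products*, arXiv:2303.11864.

[DT] G. Debruyne and G. Tenenbaum, *The saddle-point method for general partition functions*, Indag. Math. 31 (2020), 728–738; corrected version, arXiv:2004.05227.

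[FM] J. L. Fernández and V. J. Maciá, *Power partitions and Hayman functions*, arXiv:2602.18575.

[GSE] B. L. Granovsky, D. Stark and M. Erlihson, *Meinardus' theorem on weighted partitions: extensions and a probabilistic proof*, Adv. in Appl. Math. 41 (2008), 307–328.

[HR] G. H. Hardy and S. Ramanujan, *Asymptotic formulae in combinatory analysis*, Proc. London Math. Soc. (2) 17 (1918), 75–115.

[I] A. E. Ingham, *A Tauberian theorem for partitions*, Ann. of Math. 42 (1941), 1075–1090.

[M] G. Meinardus, *Asymptotische Aussagen über Partitionen*, Math. Z. 59 (1954), 388–398.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[OY] A. Onggarbay and D. Yeliussizov, *Asymptotics for generalized integer partitions*, arXiv:2611.24595.

[R] L. B. Richmond, *Asymptotic relations for partitions*, Trans. Amer. Math. Soc. 219 (1976), 379–385.

[RS] K. F. Roth and G. Szekeres, *Some asymptotic formulae in the theory of partitions*, Quart. J. Math. Oxford (2) 5 (1954), 241–259.

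[TWL] G. Tenenbaum, J. Wu and Y.-L. Li, *Power partitions and saddle-point method*, J. Number Theory 204 (2019), 435–445; corrected version, arXiv:1901.02234.

[W1] E. M. Wright, *Asymptotic partition formulae III. Partitions into $k$-th powers*, Acta Math. 63 (1934), 143–191.

[W2] E. M. Wright, *Stacks (II)*, Quart. J. Math. Oxford (2) 22 (1971), 107–116.
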